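# A short proof of the existence and eigenvalue reduction theorems for multi-pulses in Hamiltonian lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker, Kevrekidis and Sandstede reduced the existence of $m$-pulses in a Hamiltonian lattice to $m$ jump conditions, and their small eigenvalues to the zeros of an $m\times m$ determinant. We prove both theorems, with the same error bounds, by inverting one bordered operator and using conservation of mass flux.

## 1. Previous results and what is new

The theorems proved here are Theorems 1 and 2 of Parker, Kevrekidis and Sandstede [1]. Their proof, the only one I know, uses Lin's method as developed by Sandstede [2] and Knobloch [3]. It constructs exponential dichotomies, cuts the solution into $2m$ pieces, and solves the matching conditions in three stages. It then repeats the procedure for the eigenvalue problem. This takes eleven lemmas.

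Later reductions for other Hamiltonian models [4, 5] also use Lin's method. Bengel and de Rijk [6] and Ruan, Hughes and Bramburger [7] use dichotomies and Evans functions to show that a composite wave inherits the eigenvalues of its parts. Those results do not give the interaction matrix.

The present proof has three parts.

1. One operator on the whole lattice is inverted, by a short compactness argument. The same inverse serves both theorems.
2. The jump conditions and the interaction matrix are read off from two exact telescoping identities.
3. The $\lambda^2$ term comes from one inner product.

There are no dichotomies, invariant manifolds or matching conditions. The only outside tools are the contraction principle, the Neumann series and the Fredholm alternative. Sections 3–5 contain the whole proof.

The conclusions are slightly stronger than those of [1]. All constants are independent of $m$, and the Melnikov hypothesis is not needed. We also never differentiate the multi-pulse with respect to its frequency, as [1] does. Section 6 derives the remaining theorems of [1], and sharpens its eigenvalue formula for the discrete nonlinear Schrödinger equation (DNLS) to a relative error bound for arbitrary spacings.

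The general techniques are classical. For bordered (Grushin) operators see [8]. For gluing by uniform invertibility see [9, 10]. Computing an interaction from a flux between two waves goes back to Manton's formal method [11]. What is new is the proof obtained by combining them.

## 2. Setting and statements

We write $x\cdot y$ for the dot product on $\mathbb R^{2k}$, extended bilinearly to $\mathbb C^{2k}$, and $\langle y,v\rangle=\sum_{n\in\mathbb Z}y_n\cdot v_n$. The norm $\|\cdot\|$ is the supremum norm, on sequences and on $\mathbb C^m$, or the associated operator norm.

Fix $d,\omega>0$ and consider
$$\dot u_n=J\big(d(\Delta u)_n+f(u_n)\big),\qquad (\Delta u)_n=u_{n+1}-2u_n+u_{n-1}.$$
Put
$$D=d\Delta-\omega,\qquad G(u)=Du+f(u),\qquad S_u=D+f'(u).$$
Standing waves $e^{\omega tJ}u$ are the solutions of $G(u)=0$, and the linearization about one is $JS_u$. We use Hypotheses 1–3 of [1] in the following form.

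**(H1)** The matrix $J$ is invertible and skew-symmetric. The map $f$ is the gradient of a smooth function invariant under $e^{\theta J}$, with $f(0)=0$ and $f'(0)=0$.

**(H2)** There is a solution $0\ne q\in\ell^2$ of $G(q)=0$, lying on a branch that is $C^1$ in $\omega$.

**(H3)** The bounded solutions of $S_qv=0$ are the multiples of $Jq$. Equivalently, the tangent spaces of the stable and unstable manifolds along $q$ meet in a line.

By (H1), the matrix $f'(x)$ is symmetric, $Jx\cdot f(x)=0$, and $S_uJu=JG(u)$. By (H2), $S_q\partial_\omega q=q$. Set
$$M=\langle q,\partial_\omega q\rangle,$$
and define $r>1$ by $r+r^{-1}=2+\omega/d$.

A *configuration* consists of integer centres $x_1<\dots<x_m$ and phases $\theta_1,\dots,\theta_m$, with $m\geq 2$. Put
$$N_i=x_{i+1}-x_i,\qquad N=\tfrac12\min N_i,\qquad \varepsilon=r^{-N},\qquad c_i=x_i+\lfloor N_i/2\rfloor,$$
with $c_0=-\infty$ and $c_m=\infty$. For any sequence $y$, write $y^i_n=e^{\theta_iJ}y_{n-x_i}$. Let $\bar u=\sum_iq^i$.

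To fix the meaning of the phases, choose any real sequence $\varphi$ supported in $\{-1,0\}$ with $\langle\varphi,Jq\rangle=1$. This is possible because $q$ cannot vanish at two consecutive sites. We impose
$$\langle\varphi^i,u-q^i\rangle=0,\qquad i=1,\dots,m. \tag{1}$$
The normalization in [1], that the remainder at each centre lies in a hyperplane transverse to the symmetry direction, is of this form.

Finally, define the Wronskian $W_n(y,v)=y_{n-1}\cdot v_n-y_n\cdot v_{n-1}$ and
$$s_i=W_{c_i}(Jq^i,q^{i+1}),\qquad a_i=W_{c_i}(Jq^i,Jq^{i+1}),$$
with $s_0=s_m=a_0=a_m=0$. Let $A$ be the symmetric tridiagonal matrix
$$(Az)_i=a_i(z_{i+1}-z_i)-a_{i-1}(z_i-z_{i-1}).$$

Assume (H1)–(H3). There are positive constants $N_0,\delta_0,\delta,C$, independent of the configuration and of $m$, such that the following hold whenever all $N_i\ge N_0$.

**Theorem A (existence).** *There are numbers*
$$\xi_i=s_i-s_{i-1}+R_i,\qquad |R_i|\le C\varepsilon^3,\qquad \textstyle\sum_{i=1}^m\xi_i=0,$$
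*such that $G(u)=0$ has a solution satisfying (1) and $\|u-\bar u\|\le\delta_0$ if and only if all $\xi_i=0$. This solution is unique, decays exponentially, and satisfies*
$$\|u-\bar u\|\le C\varepsilon^2. \tag{2}$$

**Theorem B (eigenvalues).** *Let $u$ be this solution. There is an analytic $m\times m$ matrix function on $|\lambda|<\delta$,*
$$E(\lambda)=A+\frac Md\lambda^2I+R(\lambda),\qquad \|R(\lambda)\|\le C(\varepsilon+|\lambda|)^3,$$
*whose kernel is isomorphic to the space of bounded solutions of $JS_uv=\lambda v$. In particular, a nonzero bounded solution exists if and only if $\det E(\lambda)=0$.*

**Comparison with [1].** Pairing with the adjoint solution $Z_1(n)=(Jq_{n-1},-Jq_n)$ of [1] is the operation $W_n(Jq,\cdot)$. Since $W_{c_i}(Jq^{i+1},q^i)=s_i$, the leading terms of the jumps in [1] are $s_i-s_{i-1}$. The entries $a_i,\tilde a_i$ there are our $a_i,-a_i$, so the matrices $A$ agree.

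Estimate (2) contains the three remainder estimates of [1, Theorem 1]. Indeed, it gives $u-q^i=O(\varepsilon)$ on $[c_{i-1}-1,c_i]$, and
$$u_n=q^i_n+q^{i+1}_n+O(\varepsilon^2)\qquad\text{for } n=c_i-1,\ c_i. \tag{3}$$

One sign in [1] needs correction. In the first-order form of $JS_uv=\lambda v$, the coefficient of $\lambda$ is $B=d^{-1}\operatorname{diag}(J^{-1},0)$, whereas the arXiv text prints $J$ for $J^{-1}$. With the correct $B$, the Melnikov sum of [1] is
$$M_2=d^{-1}\langle Jq,J^{-1}\partial_\omega q\rangle=-M/d.$$
Thus $E=A-M_2\lambda^2I+R$, as in [1, Theorem 2]. This is also the sign required by the DNLS results of [1].

## 3. Decay and invertibility

In Sections 3–5, all constants are independent of the configuration.

The operator $D$ is invertible on $\ell^\infty$. Direct substitution shows that $-D^{-1}$ is convolution with $g_n=\kappa r^{-|n|}$, where $\kappa^{-1}=d(r-r^{-1})$. Put $\rho=r^{3/4}$ and $\gamma=(2\sum_n g_n\rho^{|n|})^{-1}$.

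**Lemma 1.** *Let $t_n$ be the distance from $n$ to a nonempty subset of $\mathbb Z$. If $y$ is bounded and $|(Dy)_n|\le\gamma|y_n|+b\rho^{-t_n}$ for all $n$, then $|y_n|\le(b/\gamma)\rho^{-t_n}$.*

*Proof.* The bounded weight $w_n=\min(\rho^{t_n},T)$ satisfies $w_n\le\rho^{|n-l|}w_l$. Since $y=-g*Dy$,
$$\|wy\|\le\frac1{2\gamma}\|wDy\|\le\frac12\|wy\|+\frac b{2\gamma}.$$
Absorb the first term and let $T\to\infty$. ∎

Choose $p\in\partial_\omega q+\mathbb RJq$ with $\langle\varphi,p\rangle=0$. Then $S_qp=q$ and $\langle q,p\rangle=M$. Since $q_n\to0$, Lemma 1 with $t_n=|n|$ applies first to $Dq=-f(q)$ and then to $Dp=q-f'(q)p$. It gives $q_n,p_n=O(\rho^{-|n|})$, and hence $f(q_n)=O(r^{-3|n|/2})$.

Put $\alpha_\pm=\kappa\sum_lr^{\pm l}f(q_l)$. For $n\ge0$, the identity $q=g*f(q)$ gives
$$q_n-r^{-n}\alpha_+=\kappa\sum_{l>n}(r^{n-l}-r^{l-n})f(q_l),$$
and similarly for $n\le0$. Therefore
$$q_n=r^{-|n|}\big(\alpha_\pm+O(r^{-|n|/2})\big),\qquad \pm n\ge0. \tag{4}$$

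Let $h^i_n=r^{-|n-x_i|}$, so that $|q^i|\le Ch^i$ and $|p^i|\le C(h^i)^{1/2}$. For $\tau\in\{\frac12,1\}$ we have
$$\sum_i(h^i_n)^\tau\le C,\qquad \sum_{i,j:\,i\ne j}(h^i_nh^j_n)^\tau\le C\varepsilon^{2\tau},\qquad \sum_nh^i_n(h^j_n)^{1/2}\le C\varepsilon^{|i-j|}. \tag{5}$$
To see this, let $x_l$ be a centre nearest to $n$, at distance $t$. All other centres are at distance at least $2N-t$. Summing geometric series gives
$$\sum_j(h^j_n)^\tau\le Cr^{-\tau t},\qquad \sum_{j\ne l}(h^j_n)^\tau\le Cr^{-\tau(2N-t)}.$$
These imply the first two bounds. The third follows from $h^ih^j\le\varepsilon^{2|i-j|}$.

Now define $Pv=(\langle\varphi^i,v\rangle)_{i=1}^m$ and $P^*\eta=\sum_i\eta_i\varphi^i$.

**Lemma 2.** *For $N$ large, the operator*
$$\mathcal B(v,\eta)=(S_{\bar u}v-P^*\eta,\ Pv)$$
*is invertible on $\ell^\infty\times\mathbb R^m$, and $\|\mathcal B^{-1}\|\le C$.*

*Proof.* Since $f'(\bar u_n)\to0$ as $|n|\to\infty$, the operator $\mathcal B$ is a compact perturbation of the isomorphism $(v,\eta)\mapsto(Dv,\eta)$. By the Fredholm alternative, it suffices to bound $\mathcal B$ uniformly from below.

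Suppose there are configurations with $N\to\infty$ and unit vectors $(v,\eta)$ with $\mathcal B(v,\eta)\to0$. The $\varphi^i$ have disjoint supports, so $\|\eta\|\le C\|v\|+o(1)$. Hence there are sites $n_*$ at which $|v_{n_*}|$ stays bounded away from zero. After passing to subsequences, there are two cases.

If the distance from $n_*$ to the centres tends to infinity, translate $n_*$ to $0$. A pointwise limit gives a bounded $v\ne0$ with $Dv=0$, which is impossible.

Otherwise $n_*$ stays within a bounded distance of a centre. Translate that centre to $0$ and rotate its phase to $0$. A pointwise limit gives a bounded $v\neq0$ and a number $\eta_*$ with
$$S_qv=\eta_*\varphi,\qquad\langle\varphi,v\rangle=0.$$
Pairing the first equation with $Jq$ gives $\eta_*=0$. By (H3), $v$ is a multiple of $Jq$. The second equation then forces $v=0$, a contradiction. ∎

## 4. Proof of Theorem A

We first solve
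$$G(u)=P^*\eta\quad\text{together with (1).} \tag{6}$$
With $u=\bar u+w$, this reads
$$\mathcal B(w,\eta)=-\Big(G(\bar u)+\mathcal N(w),\ \big(\langle\varphi^i,\bar u-q^i\rangle\big)_i\Big),$$
where $\mathcal N(w)=f(\bar u+w)-f(\bar u)-f'(\bar u)w$.

On bounded sets, $|f(x+y)-f(x)-f(y)|\le C|x||y|$. So (5) gives
$$G(\bar u)=f\Big(\sum_iq^i\Big)-\sum_if(q^i)=O(\varepsilon^2).$$
Also $\langle\varphi^i,\bar u-q^i\rangle=O(\varepsilon^2)$, and $\mathcal N$ has Lipschitz constant at most $C\delta_0$ on the ball of radius $\delta_0$.

Take $\delta_0$ small and then $N$ large. By Lemma 2 and the contraction principle, (6) has a unique solution with $\|(w,\eta)\|\le\delta_0$, and this solution satisfies $\|(w,\eta)\|\le C\varepsilon^2$. This gives (2) and (3).

With $t_n=\min_i|n-x_i|$, equation (6) yields $|(Du)_n|\le C\varepsilon^2|u_n|+Cr^{-t_n}$. By Lemma 1,
$$|u_n|\le C\rho^{-t_n}. \tag{7}$$

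By uniqueness, the required multi-pulse exists exactly when $\eta=0$, and it is then $u$. To compute $\eta$, introduce the mass flux $\mathcal F_n(u)=Ju_{n-1}\cdot u_n$. Since $Jx\cdot x=Jx\cdot f(x)=0$,
$$Ju_n\cdot G(u)_n=d\big(\mathcal F_{n+1}(u)-\mathcal F_n(u)\big). \tag{8}$$
In particular, every decaying solution of $G=0$, such as $q^i$, has zero flux.

Define $\xi_i=\mathcal F_{c_i}(u)-\mathcal F_{c_{i-1}}(u)$, with $\mathcal F_{\pm\infty}=0$. Then $\sum_i\xi_i=0$. Summing (8) over $c_{i-1}\le n<c_i$ gives
$$\eta_i\langle Ju,\varphi^i\rangle=d\,\xi_i.$$
Since $\langle Ju,\varphi^i\rangle=1+O(\varepsilon^2)$, we have $\eta=0$ if and only if $\xi=0$.

Finally, insert (3) into the flux. At these two sites $q^i$ and $q^{i+1}$ are $O(\varepsilon)$, and each has zero flux. Only the cross terms remain:
$$\mathcal F_{c_i}(u)=Jq^i_{c_i-1}\cdot q^{i+1}_{c_i}+Jq^{i+1}_{c_i-1}\cdot q^i_{c_i}+O(\varepsilon^3)=s_i+O(\varepsilon^3). \tag{9}$$
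This proves Theorem A. ∎

## 5. Proof of Theorem B

From now on $G(u)=0$. Estimating $\langle Jq^i,q^{i+1}\rangle$ by absolute values gives $O(N_ir^{-N_i})$, which is too large for the stated remainder. Vanishing of the flux removes the extra factor.

**Lemma 3.** *For every $i$, $\ \sum_j|\langle q^i,Jq^j\rangle|\le C\varepsilon^2$.*

*Proof.* The term $j=i$ vanishes, and (5) handles $|i-j|\ge2$. For neighbours, put $\beta=Je^{\theta_iJ}\alpha_+\cdot e^{\theta_{i+1}J}\alpha_-$. Use (4) between $x_i$ and $x_{i+1}$, and note that the other sites contribute $O(r^{-N_i})$ to the inner product. This gives
$$\langle Jq^i,q^{i+1}\rangle=r^{-N_i}\big(N_i\beta+O(1)\big),\qquad s_i=r^{-N_i}\big((r-r^{-1})\beta+O(r^{-N_i/4})\big).$$
Hence $|\langle Jq^i,q^{i+1}\rangle|\le C(N_i|s_i|+\varepsilon^2)$. Since $u$ has zero flux, (9) gives
$$|s_i|\le C\min(\varepsilon^3,r^{-N_i})\le C\varepsilon^2r^{-N_i/3}.$$
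So $N_i|s_i|\le C\varepsilon^2$. ∎

**Step 1: reduction.** Put $K=-J^{-1}$, so that $KJ=-I$ and $Jx\cdot Ky=x\cdot y$. The eigenvalue equation is $(S_u+\lambda K)v=0$. The operator
$$\mathcal B_\lambda(v,\eta)=\big((S_u+\lambda K)v-P^*\eta,\ Pv\big)$$
differs from the complexification of $\mathcal B$ by $O(\varepsilon^2+|\lambda|)$. For $N$ large and $|\lambda|<\delta$ with $\delta$ small, it therefore has a uniformly bounded inverse, analytic in $\lambda$. For $z\in\mathbb C^m$, define
$$(v,\eta)=\mathcal B_\lambda^{-1}(0,z),\qquad E(\lambda)z=\eta/d.$$
A bounded $v$ solves the eigenvalue equation exactly when $\mathcal B_\lambda(v,0)=(0,Pv)$. So $P$ maps the space of such solutions isomorphically onto $\ker E(\lambda)$.

It remains to expand $E$. Let $\|z\|\le1$ and $\sigma=\varepsilon+|\lambda|$.

**Step 2: an approximate solution.** Put $\bar v=\sum_iz_i(Jq^i+\lambda p^i)$. Since $S_qJq=0$ and $S_qp=q$,
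$$(S_u+\lambda K)\bar v=\sum_iz_i\Big[\big(f'(u)-f'(q^i)\big)(Jq^i+\lambda p^i)+\lambda^2Kp^i\Big].$$
By (2),
$$|f'(u)-f'(q^i)|\le C\Big(\varepsilon^2+\sum_{j\ne i}h^j\Big). \tag{10}$$
So (5) gives $(S_u+\lambda K)\bar v=O(\varepsilon^2+\varepsilon|\lambda|+|\lambda|^2)$. Also $P\bar v=z+O(\varepsilon^2+\varepsilon|\lambda|)$. Thus $\mathcal B_\lambda(\bar v,0)=(0,z)+O(\sigma^2)$, and therefore
$$\|v-\bar v\|+\|\eta\|\le C\sigma^2. \tag{11}$$

**Step 3: the value at $\lambda=0$.** Let $(v^0,\eta^0)$ be the solution for $\lambda=0$. Since $S_uJu=0$ and $f'(u_n)$ is symmetric,
$$Ju_n\cdot(S_uv^0)_n=d\big(W_{n+1}(Ju,v^0)-W_n(Ju,v^0)\big).$$
Sum over $c_{i-1}\le n<c_i$, noting that the Wronskian vanishes at $\pm\infty$:
$$\eta^0_i\langle Ju,\varphi^i\rangle=d\big(W_{c_i}(Ju,v^0)-W_{c_{i-1}}(Ju,v^0)\big).$$
The left side is $\eta^0_i+O(\varepsilon^4)$. By (3), (11) and the antisymmetry of $W$,
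$$\begin{aligned}W_{c_i}(Ju,v^0)&=W_{c_i}\big(Jq^i+Jq^{i+1},\,z_iJq^i+z_{i+1}Jq^{i+1}\big)+O(\varepsilon^3)\\&=a_i(z_{i+1}-z_i)+O(\varepsilon^3).\end{aligned}$$
Hence $E(0)=A+O(\varepsilon^3)$.

**Step 4: dependence on $\lambda$.** Subtracting the equations for $v$ and $v^0$ gives
$$P^*(\eta-\eta^0)=\lambda Kv+S_u(v-v^0).$$
Pair this with $Jq^i$, and set $\psi=S_uJq^i=(f'(u)-f'(q^i))Jq^i$. Using (11) and $\sum_{j\ne i}|\langle Jq^i,\varphi^j\rangle|\le C\varepsilon^2$, we get
$$\eta_i-\eta^0_i=\lambda\langle q^i,v\rangle+\langle\psi,v-v^0\rangle+O(\sigma^4). \tag{12}$$
By (11), Lemma 3 and (5),
$$\langle q^i,v\rangle=\sum_jz_j\big(\langle q^i,Jq^j\rangle+\lambda\langle q^i,p^j\rangle\big)+O(\sigma^2)=\lambda Mz_i+O(\sigma^2).$$

By (10) and (5), $|\psi|\le C\min(\varepsilon^2,h^i)\le C\varepsilon(h^i)^{1/2}$. Consequently
$$\|\psi\|_{\ell^1}\le C\varepsilon,\qquad \sum_j|\langle\psi,p^j\rangle|\le C\varepsilon^2.$$
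For the second bound, use $|\psi|\le C\varepsilon^2$ when $|j-i|\le1$, and $|\psi|\le Ch^i$ with (5) otherwise. Since (11) gives $v-v^0=\lambda\sum_jz_jp^j+O(\sigma^2)$, it follows that
$$\langle\psi,v-v^0\rangle=O(|\lambda|\varepsilon^2+\varepsilon\sigma^2)=O(\sigma^3).$$

Thus (12) says that $E(\lambda)=E(0)+(M/d)\lambda^2I+O(\sigma^3)$. With Step 3, this proves Theorem B. ∎

## 6. The remaining theorems of [1]

Nothing in this section is needed for Theorems A and B.

### Transverse homoclinic orbits

Theorem 3 of [1] concerns a smooth map $F$ with a hyperbolic fixed point $0$ and a transverse homoclinic orbit $Q$. As in [1], its estimates are expressed through a decay bound $|Q_n|\le Cr^{-|n|}$. Let $Q^i$ be translates of images of $Q$ under the finite symmetry group.

Take $(DU)_n=U_{n+1}-F'(0)U_n$ and $f(x)=F'(0)x-F(x)$. Hyperbolicity makes $D$ invertible on $\ell^\infty$, and transversality says that $D+f'(Q)$ has no bounded kernel. Lemma 2 and the contraction argument of Section 4 then apply with $P$ and $\eta$ deleted. They give a locally unique orbit $U=\sum_iQ^i+O(\varepsilon^2)$. It is homoclinic because its tails stay near the hyperbolic fixed point. This is [1, Theorem 3].

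### DNLS

Let $k=1$, let $J$ be the standard symplectic matrix, and let $f(x)=|x|^2x$. Call vectors on the first axis *real* and identify them with scalars. Let $q$ be a positive real pulse satisfying (H2) and (H3); this nondegeneracy is also used in [1]. Put $\mathbf j=J(1,0)^T$, and take $\varphi$ supported at $0$ with $\varphi_0=\mathbf j/q_0$.

**Corollary.**

(a) *For $N$ large, the $m$-pulse exists if and only if every phase difference $\theta_{i+1}-\theta_i$ is $0$ or $\pi$ modulo $2\pi$.*

(b) *Suppose $k_0$ of the differences are $0$ and the other $k_\pi$ are $\pi$. For $N$ large, $-A$ has $m-1$ distinct nonzero eigenvalues $\mu_j$, of which $k_0$ are positive and $k_\pi$ are negative. If $M>0$, the nonzero eigenvalues of $JS_u$ in a fixed disc about $0$ are $\pm\lambda_1,\dots,\pm\lambda_{m-1}$, where $\lambda_j^2$ is real and*
$$\lambda_j^2=\frac{d\mu_j}M\big(1+O(\varepsilon)\big).$$
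*In (b), the constants may depend on $m$ but not on the spacings.*

The matrix in [1, Theorem 5] is $-A$, and $\mu_j=O(\varepsilon^2)$. So the corollary contains [1, Theorems 4 and 5], including the formula $\lambda_j=\sqrt{d\mu_j/M}+O(\varepsilon^2)$.

*Proof of (a).* We use the familiar zero-flux argument. Zero flux makes consecutive values of $u$ parallel, and $u_n=0$ implies $u_{n+1}=-u_{n-1}$. So $u$ takes values in one line. By (1), the nonzero vector $u_{x_i}$ is parallel to $q^i_{x_i}$. Hence the phases agree modulo $\pi$.

Conversely, rotate so that all $q^i$ are real, and let $\Gamma=\operatorname{diag}(1,-1)$. If $(u,\eta)$ solves (6), so does $(\Gamma u,-\eta)$. By uniqueness, $u$ is real and $\eta=0$. ∎

*Proof of (b).* Here $\alpha_\pm>0$, and (4) gives
$$a_i=\cos(\theta_{i+1}-\theta_i)\,r^{-N_i}\big((r-r^{-1})\alpha_+\alpha_-+o(1)\big). \tag{13}$$
So $A$ is an irreducible symmetric tridiagonal matrix, and its eigenvalues are simple. Their signs follow from $-z\cdot Az=\sum_ia_i(z_{i+1}-z_i)^2$.

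*Symmetries.* For small $\lambda$, the solutions $v$ of Step 1 decay, by Lemma 1. Pairing the equations at $\lambda$ and $-\lambda$ gives $E(\lambda)^T=E(-\lambda)$. The substitution $v\mapsto-\Gamma v$ gives $E(-\lambda)=E(\lambda)$. Thus $E(\lambda)=\hat E(\lambda^2)$, where $\hat E(t)$ is analytic, symmetric, and real for real $t$.

*The matrix $E(0)$.* The same substitution shows that $v^0=y\mathbf j$ with $y$ scalar. Here $y_{x_i}=q^i_{x_i}z_i$, the equation $(D+u^2)y=0$ holds away from the centres, and $\eta_i^0=q^i_{x_i}((D+u^2)y)_{x_i}$.

Let $T_i$ be the matrix of $-(D+u^2)/d$ on the gap $x_i<n<x_{i+1}$, with zero boundary values. Applying the lower bound for $\mathcal B_0$ to sequences supported in the gap, with $\eta$ cancelling the output at the centres, gives $\|T_i^{-1}\|\le C$. By symmetry this also holds in the Euclidean norm. Solving gap by gap with Cramer's rule shows that $E(0)$ is tridiagonal, with
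$$E(0)_{i,i+1}=q^i_{x_i}q^{i+1}_{x_{i+1}}/\det T_i.$$

Let primes denote the corresponding objects for the two-pulse built from $q^i$ and $q^{i+1}$ alone. On the gap, (2) gives $u-u'=O(\varepsilon^2)$, and (7) gives $\sum(|u_n|+|u'_n|)\le C$. So the diagonal matrix $T_i-T_i'$ has trace norm $O(\varepsilon^2)$. The standard inequality $|\det(I+Y)-1|\le e^{\|Y\|_{\rm tr}}-1$ yields $\det T_i/\det T_i'=1+O(\varepsilon^2)$.

Theorem B for the two-pulse gives $E'(0)_{12}=a_i+O(r^{-3N_i/2})$. By (13), we conclude that
$$E(0)_{i,i+1}=a_i(1+O(\varepsilon)).$$
Moreover, $E(0)$ annihilates $\zeta=PJu$, whose entries are $1+O(\varepsilon^2)$. Therefore
$$-z\cdot E(0)z=\sum_iE(0)_{i,i+1}\,\zeta_i\zeta_{i+1}\Big(\frac{z_{i+1}}{\zeta_{i+1}}-\frac{z_i}{\zeta_i}\Big)^2.$$
Rescaling the coordinates and then their successive differences gives $E(0)=X^TAX$ with $X=I+O(\varepsilon)$. By the min–max principle, the eigenvalues of $E(0)$ are $0$ and $-\mu_j(1+O(\varepsilon))$.

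*The zeros of $\det\hat E$.* Let $\sigma=\varepsilon+|t|^{1/2}$ be small. Theorem B and Cauchy's estimate on a circle of radius $\sigma^2$ about $t$ give
$$\partial_t\hat E(t)=(M/d)I+O(\sigma).$$
If $\hat E(t)z=0$ and $z^*z=1$, then $\hat E(\bar t)=\hat E(t)^*$ implies
$$0=z^*\big(\hat E(t)-\hat E(\bar t)\big)z=(t-\bar t)\big(M/d+O(\sigma)\big).$$
So $t$ is real.

For real $t$, each ordered eigenvalue $\nu(t)$ of $\hat E(t)$ is strictly increasing and satisfies $\nu(t)=\nu(0)+t(M/d+O(\sigma))$. Since $\nu(0)=O(\varepsilon^2)$, it has exactly one small zero. This zero is $O(\varepsilon^2)$, so it equals $-(d/M)\nu(0)(1+O(\varepsilon))$. Inserting the eigenvalues of $E(0)$ completes the proof. ∎
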